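# Defect modes in high-contrast laminates: edge states, sharp asymptotics, and localisation without periodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a fixed defect in a one-dimensional medium with layers of width $\varepsilon$ and contrast $\varepsilon^2$. Without assuming periodicity, we show that one explicit matrix gives all eigenvalues in a compact part of a spectral gap. The error is always $O(\varepsilon^{3/2})$, and is $O(\varepsilon^2)$ away from resonance. The matrix couples the Neumann modes of the defect to at most two edge states. This strengthens and corrects a theorem of Cherdantsev, Cherednichenko and Cooper. In their periodic model, the eigenvalues accumulate at every point of every gap, and the optimal uniform rate of convergence to a Neumann eigenvalue is $\varepsilon^{1/2}$. At band edges we find three further localisation scales. We also prove localisation on the scale $\varepsilon$ in every dimension.

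## 1. Setting and previous results

Fix $D=(d_-,d_+)$ and positive functions $a_D,\rho_D$ on $D$, bounded with bounded inverses. Let $A_N$ be the Neumann operator $-\rho_D^{-1}(a_Du')'$ on $D$. Its eigenvalues $\nu_k$ are simple, and its normalised eigenfunctions satisfy $\varphi_k(d_\pm)\ne0$. Eigenfunctions are taken real, and all $L^2$ norms are weighted by the density.

Fix $M\ge1$. A *laminate* is a pair of measurable functions $b,\rho$ on $\mathbb R$, which may depend on $\varepsilon$, such that
$$0<b\le M,\qquad 1/b\in L^\infty,\qquad M^{-1}\le\rho\le M,\qquad \int_y^{y+M}b\ge M^{-1}\quad\text{for all }y.$$
No bound on $\|1/b\|_\infty$ is imposed. Put $P_U=U'/b$ and $\ell U=-\rho^{-1}P_U'$, and let $B$ be the self-adjoint realisation of $\ell$ on $\mathbb R$.

The defect operator $A_\varepsilon$ is defined by the form $\int a\,|u'|^2$ on $H^1(\mathbb R)$. The coefficient $a$ and the density equal $a_D,\rho_D$ on $D$, and equal $\varepsilon^2/b(x/\varepsilon)$, $\rho(x/\varepsilon)$ outside $D$.

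The *periodic model* of [1] has fixed 1-periodic $a_0,a_1,\rho$, positive and bounded with bounded inverses, and
$$b=1/a_0\ \text{ on }(0,h)+\mathbb Z,\qquad b=\delta/a_1\ \text{ on }(h,1)+\mathbb Z,\qquad \delta=\varepsilon^2 .$$
Let $\mathcal D(\lambda,\delta)$ be the trace of the monodromy matrix of the system
$$U'=bP,\qquad P'=-\lambda\rho U.\tag{1}$$
It is entire in $(\lambda,\delta)$, and $\sigma(B)=\{\lambda\ge 0:|\mathcal D(\lambda,\varepsilon^2)|\le2\}$. These spectra converge to $\Sigma=\{\lambda\ge0:|\mathcal D(\lambda,0)|\le2\}$, and $\sigma_{\rm ess}(A_\varepsilon)=\sigma(B)$; see [1, 2]. Where $|\mathcal D|>2$, define $\kappa(\lambda,\delta)>0$ by $2\cosh\kappa=|\mathcal D|$.

The best previous result I know for this problem is [1, Theorem 2.4]. It makes three assertions about the periodic model.

* **(C1)** Each $\nu_k\notin\Sigma$ is within $O(\varepsilon)$ of an asymptotically unique eigenvalue of $A_\varepsilon$. The eigenfunction is within $O(\varepsilon^{1/2})$ in $L^2$ of $\varphi_k$, extended by zero.
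* **(C2)** Every limit $\lambda_0\notin\Sigma$ of a sequence of eigenvalues belongs to $\sigma(A_N)$.
* **(C3)** For such a sequence, $e^{c\operatorname{dist}(x,D)/\varepsilon}u_\varepsilon\in L^2$ if $c<\kappa(\lambda_0,0)$ and $\varepsilon$ is small. No bound on the norm is stated.

I refer throughout to the arXiv text. The abstract of the journal version no longer mentions (C2); I have not compared its full text.

For a connected stiff phase in higher dimensions, defect modes and their decay on a scale of order one are studied in [3–5].

Several ideas used below have precedents. Edge states that sweep a gap as a cut moves are well known for fixed periodic operators [6, 7], and are related to the boundary layer spectrum of [8]. Square-root splitting in a two-component stiff string appears in [9]. Defect eigenvalues for a fixed periodic background are counted in [10]. The proofs use Schur complements, Prüfer angles, hole filling and the Combes–Thomas method [11].

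## 2. New results

### Arbitrary laminates

Let $G\subset(0,\infty)$ be a fixed bounded open interval with $G\cap\sigma(B)=\emptyset$, whose endpoints are not in $\sigma(A_N)$. Let $K\subset G$ be a compact interval. Unless stated otherwise, the constants $c,C>0$ and the required smallness of $\varepsilon$ depend only on $M,G,K$ and the defect.

Put $t_\pm=d_\pm/\varepsilon$, $I_-=(-\infty,t_-)$ and $I_+=(t_+,\infty)$. Let $B_\pm$ be the Dirichlet realisation of $\ell$ on $I_\pm$. A Dirichlet condition at one point is a rank-one change of the resolvent of $B$. Hence $\sigma(B_j)\cap G$ is empty or is one simple eigenvalue $\eta_j$.

Let $J\subset\{-,+\}$ be the set of sides on which $\eta_j$ exists. Let $\psi_j$ be the normalised eigenfunction, the *edge state*, with its sign chosen so that $\gamma_\pm:=\pm P_{\psi_\pm}(t_\pm)>0$.

For $\lambda\notin\sigma(B_j)$, let $\chi_j(\lambda)\in H^1(I_j)$ solve $\ell\chi_j=\lambda\chi_j$ with $\chi_j(t_j)=1$. Define
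$$m_\pm(\lambda)=\pm P_{\chi_\pm}(t_\pm),\qquad r_j(\lambda)=m_j(\lambda)-\frac{\gamma_j^2}{\eta_j-\lambda},\qquad \mathcal G_{ij}(\lambda)=\sum_k\frac{\varphi_k(d_i)\varphi_k(d_j)}{\nu_k-\lambda}.$$
Terms involving $\eta_j$ or $\psi_j$ are omitted when $j\notin J$. The singularity of $r_j$ at $\eta_j$ is removable (Lemma 2). Let $\mathcal N=\{k:\nu_k\in G\}$, and let $g$ be $\mathcal G$ with the terms $k\in\mathcal N$ removed.

Define a symmetric matrix $H$, indexed by $k,l\in\mathcal N$ and $i,j\in J$, by
$$
\begin{aligned}
H_{kl}&=\delta_{kl}\Big(\nu_k-\varepsilon\sum_{j=\pm}r_j(\nu_k)\varphi_k(d_j)^2\Big),\\
H_{kj}&=-\sqrt\varepsilon\,\gamma_j\varphi_k(d_j),\\
H_{ij}&=\delta_{ij}\eta_j-\varepsilon\gamma_i\gamma_j\,g_{ij}\big(\tfrac{\eta_i+\eta_j}2\big).
\end{aligned}
$$
Let $\mu_1\le\mu_2\le\cdots$ be its eigenvalues and $z_n$ corresponding orthonormal eigenvectors. For $z=(\xi,\zeta)$ put
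$$\Psi z=\sum_{k\in\mathcal N}\xi_k\varphi_k+\sum_{j\in J}\zeta_j\,\varepsilon^{-1/2}\psi_j(\cdot/\varepsilon),$$
with all functions extended by zero. The map $\Psi$ is an isometry. Finally, put
$$\Delta=\min\big(\{1\}\cup\{|\nu_k-\eta_j|:k\in\mathcal N,\ j\in J\}\big),\qquad \omega=\frac{\varepsilon^2}{\Delta+\sqrt\varepsilon}\le\varepsilon^{3/2}.$$

**Theorem 1.** For small $\varepsilon$ the following hold.

**(a)** The spectrum of $A_\varepsilon$ in $K$ consists of simple eigenvalues at mutual distance at least $c\varepsilon$. There are an index set $\mathcal I\supset\{n:\mu_n\in K\}$ and distinct eigenvalues $\lambda_n$, $n\in\mathcal I$, which include all eigenvalues in $K$, such that
$$|\lambda_n-\mu_n|\le C\omega,\qquad \|u_n-\Psi z_n\|\le C\sqrt\varepsilon .$$
Here $u_n$ is a normalised eigenfunction for $\lambda_n$.

**(b)** Let $\nu_k\in K$, and suppose $|\eta_j-\nu_k|\ge\Delta_0>0$ for all $j\in J$. With constants depending also on $\Delta_0$, there is exactly one eigenvalue $\lambda$ within $c$ of $\nu_k$. It has a normalised eigenfunction $u$, and
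$$\lambda=\nu_k-\varepsilon\sum_{j=\pm}m_j(\nu_k)\varphi_k(d_j)^2+O(\varepsilon^2),\qquad \|u-\varphi_k\|_{H^1(D)}\le C\varepsilon,$$
$$\|u\|^2_{L^2(\mathbb R\setminus D)}=\varepsilon\sum_{j=\pm}m_j'(\nu_k)\varphi_k(d_j)^2+O(\varepsilon^2).$$

**(c)** Let $u$ be an eigenfunction with eigenvalue in $K$. For $x\notin D$ on side $j$, let $N(x)$ be the norm of $u$ on the half-line beyond $x$. Then $|u(x)|+\varepsilon^{-1}|(au')(x)|\asymp\varepsilon^{-1/2}N(x)$, and
$$c\,e^{-C|x-d_j|/\varepsilon}\le N(x)/N(d_j)\le C\,e^{-c|x-d_j|/\varepsilon}.$$

For example, suppose $\eta_+=\nu_k$, and $\eta_-$ is absent or stays away from $\nu_k$. Then (a) gives two eigenvalues $\nu_k\pm\sqrt\varepsilon\,\gamma_+|\varphi_k(d_+)|+O(\varepsilon)$. Each eigenfunction has mass $\frac12+O(\sqrt\varepsilon)$ outside $D$.

### The periodic model

In the periodic model, $N$ is multiplied by exactly $e^{-\kappa}$ over each period, where $\kappa=\kappa(\lambda,\varepsilon^2)$. Since $N$ is monotone, every eigenfunction with eigenvalue in a gap of $B$ satisfies
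$$e^{-\kappa}\le e^{\kappa|x-d_j|/\varepsilon}N(x)/N(d_j)\le e^{\kappa}.$$
Its decay length is therefore exactly $\varepsilon/\kappa$.

The next theorem shows that the edge states can never be dropped.

**Theorem 2.** For every periodic model and every defect, the following hold.

**(a)** Let $\lambda(\varepsilon)$ be continuous for small $\varepsilon>0$, with values in a compact subset of $(0,\infty)$, and suppose $|\mathcal D(\lambda(\varepsilon),\varepsilon^2)|>2$. Then $\lambda(\varepsilon)$ is an eigenvalue of $A_\varepsilon$ along a sequence $\varepsilon\to0$. In particular, every point of every gap of $\Sigma$ is an exact eigenvalue along such a sequence.

**(b)** If $d_-d_+\ne0$, then
$$\{\lambda:\lim_{\varepsilon\to0}\operatorname{dist}(\lambda,\sigma(A_\varepsilon))=0\}=\Sigma\cup\sigma(A_N).$$

**(c)** For every $\nu_k\notin\Sigma$,
$$0<\limsup_{\varepsilon\to0}\varepsilon^{-1/2}\operatorname{dist}(\nu_k,\sigma(A_\varepsilon))<\infty .$$
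Along a sequence $\varepsilon\to0$, every normalised eigenfunction with eigenvalue near $\nu_k$ satisfies $\|u-\varphi_k\|\ge c$.

Thus (C1) fails for every $\nu_k\notin\Sigma$. Theorem 1(b) restores it, in sharper form, under a non-resonance condition. Statement (C2) fails for sequences $\varepsilon\to0$, but holds for limits over all $\varepsilon$ when $d_-d_+\ne0$.

Two steps in [1] are affected. Its Section 4 normalises a Floquet solution by its value at $t_\pm$, and that value can vanish. Its Section 5 does not exclude concentration of mass within distance $O(\varepsilon)$ of $\partial D$.

### Band edges

Let $(\alpha,\beta)$ be a gap of $\Sigma$ and let $E\in\{\alpha,\beta\}$. Put $s=1$ if $E=\alpha$ and $s=-1$ if $E=\beta$. Put $\tau=|\partial_\lambda\mathcal D(E,0)|^{-1}$.

Section 6 shows that $\tau<\infty$ and that $B$ has a gap $(\alpha_\varepsilon,\beta_\varepsilon)$, which near $E$ is parametrised by small $\kappa>0$:
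$$\lambda=E_\varepsilon+s\tau\kappa^2\big(1+O(\kappa^2+\varepsilon^2)\big),\qquad E_\varepsilon=E+O(\varepsilon^2).\tag{2}$$
Let $(W,Q)$ be the periodic or antiperiodic solution of (1) at $(\lambda,\delta)=(E,0)$, normalised by $\int_0^1\rho W^2=1$.

**Theorem 3.** **(a)** Suppose $\alpha,\beta\notin\sigma(A_N)$, and let $n_0$ be the number of Neumann eigenvalues in $(\alpha,\beta)$. For all small $\varepsilon$, the whole gap $(\alpha_\varepsilon,\beta_\varepsilon)$ contains between $n_0$ and $n_0+2$ eigenvalues of $A_\varepsilon$.

**(b)** Let $\varepsilon\to0$ along a sequence on which $t_j\to t_j^*$ modulo 1. Put
$$W_j=W(t_j^*),\qquad p_\pm=\pm Q(t_\pm^*),\qquad J_0=\{j:W_j=0\}.$$
Assume that $W(t_j)=0$ along the sequence for each $j\in J_0$, as happens for constant phases. Then, for small $\varepsilon$, the gap eigenvalues in a small fixed neighbourhood of $E$ are as follows.

1. If $E\notin\sigma(A_N)$ and $J_0=\emptyset$, there are none.
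2. Let $E\notin\sigma(A_N)$ and $J_0\ne\emptyset$, and suppose $\mathsf K=-\frac s\tau\big(p_i\mathcal G_{ij}(E)p_j\big)_{i,j\in J_0}$ is invertible. The eigenvalues correspond bijectively to the positive eigenvalues $k$ of $\mathsf K$, with $\kappa\sim k\varepsilon$.
3. Let $E\in\sigma(A_N)$, with normalised eigenfunction $\varphi$, and let $J_0=\emptyset$. Put $k_0=-\frac s\tau\sum_j\varphi(d_j)^2p_j/W_j$. If $k_0<0$, there are none. If $k_0>0$, there is exactly one, with $\kappa\sim(k_0\varepsilon)^{1/2}$.
4. Let $E\in\sigma(A_N)$ and $J_0\ne\emptyset$. There is exactly one eigenvalue with
$$\kappa\sim\Big(\varepsilon\tau^{-2}\sum_{j\in J_0}\varphi(d_j)^2p_j^2\Big)^{1/3}.$$
There is at most one other. It can occur only if $|J_0|=2$, and it has $\kappa=O(\varepsilon)$.

The decay lengths in cases 2, 3 and 4 have orders $1$, $\varepsilon^{1/2}$ and $\varepsilon^{2/3}$. Part (b) does not classify other ways in which $W(t_j)$ may tend to zero. By Theorem 2(a) and (2), however, every positive continuous function $\kappa(\varepsilon)\to0$ is attained along some sequence.

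*Example.* Take $a_0=a_1=\rho=a_D=1$, constant $\rho_D$, $D=(0,1)$ and $\varepsilon=1/n$. Then $E=(\pi/h)^2$ is a gap endpoint and $W$ vanishes on $[h,1]$, so $|J_0|=2$. If $E\notin\sigma(A_N)$, then $\det\mathcal G(E)=-1/(E\rho_D)<0$. Hence this simplest model has a gap eigenfunction whose decay length is of order one.

### Higher dimensions

Let $S_i\subset\mathbb R^n$ be closed sets of diameter at most $M$ and mutual distance at least $1/M$, and let $S=\bigcup S_i$. Let $\mathbf a(y)$ be a bounded, uniformly positive, symmetric matrix field with $\mathbf a\le M$ off $S$ and $\mathbf a\le M\varepsilon^{-2}$ on $S$. Let $M^{-1}\le\rho\le M$. Assume that $B=-\rho^{-1}\operatorname{div}\mathbf a\nabla$ has no spectrum in $G$.

Let $D$ be a bounded Lipschitz domain. Define $A_N$ and $A_\varepsilon$ as before, with coefficients $\varepsilon^2\mathbf a(x/\varepsilon)$ and $\rho(x/\varepsilon)$ outside $D$.

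**Theorem 4.** **(a)** Every eigenfunction of $A_\varepsilon$ with eigenvalue in $K$ satisfies $\|e^{c\operatorname{dist}(x,D)/\varepsilon}u\|\le C\|u\|$.

**(b)** If $\nu\in\sigma(A_N)\cap G$ has $m$ linearly independent Lipschitz eigenfunctions, then for small $\varepsilon$ the operator $A_\varepsilon$ has at least $m$ eigenvalues, counted with multiplicity, within $C\sqrt\varepsilon$ of $\nu$.

By Theorem 2(c), the exponent $\frac12$ cannot be improved in this generality.

## 3. Two uniform lemmas

**Lemma 1.** Let $Z$ and $P_Z$ be locally absolutely continuous. On any interval $I$ of length $3M$,
$$\sup_I(|Z|+|P_Z|)\le C(\|Z\|_I+\|\ell Z\|_I).\tag{3}$$
If $I$ is a half-line with endpoint $t$, if $Z,\ell Z\in L^2(I)$, and if $\lambda\in K$, then
$$\|Z\|_I\le C\big(|Z(t)|+|P_Z(t)|+\|(\ell-\lambda)Z\|_I\big).\tag{4}$$

*Proof.* For (3), the oscillation of $P_Z$ on $I$ is at most $C\|\ell Z\|_I$. Choose $y_1,y_2$ in the two outer thirds of $I$ with $|Z(y_i)|\le C\|Z\|_I$. We have $Z(y_2)-Z(y_1)=\int_{y_1}^{y_2}bP_Z$ and $\int_{y_1}^{y_2}b\ge1/M$. So $|P_Z|\le C\|Z\|_I$ at some point. This bounds $P_Z$ on $I$, and then $Z'=bP_Z$ bounds $Z$.

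For (4), put $Y=(B-\lambda)^{-1}(1_IZ)$. The gap assumption gives $\|Y\|+\|\ell Y\|\le C\|Z\|_I$. By (3), $|Y(t)|+|P_Y(t)|\le C\|Z\|_I$, and the Cauchy data of $Y$ and $Z$ vanish at infinity. Green's formula applied to $\|Z\|_I^2=(Z,(\ell-\lambda)Y)_I$ gives (4). ∎

By (3), two $L^2$ solutions of $\ell U=\lambda U$ on a half-line have zero Wronskian, so they are proportional. In particular, all eigenvalues of $A_\varepsilon$ are simple.

**Lemma 2.** We have $\chi_j(\lambda)=\gamma_j\psi_j/(\eta_j-\lambda)+\chi_j^\circ(\lambda)$, where $\chi_j^\circ$ (with values in $L^2$) and $r_j$ are analytic on $G$. Both are bounded by $C$ on $K$, together with their $\lambda$-derivatives. Moreover $\gamma_j\le C$, and $\gamma_j\ge c$ if $\eta_j\in K$.

*Proof.* Take $j=+$ and drop the index from $\chi,m,r,\psi,\eta,\gamma,t$. The function $e=\chi(-1)$ minimises $\int_{I_+}(|U'|^2/b+\rho U^2)$ subject to $U(t)=1$, and the minimum is $-m(-1)$. The test function $\big(1-\int_t^yb\big/\int_t^{t+M}b\big)_+$ gives
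$$\|e\|^2\le-m(-1)\le M+M^2.$$
We have $\chi(\lambda)=e+(\lambda+1)(B_+-\lambda)^{-1}e$. Green's formula gives
$$m(\lambda)=m(-1)+(\lambda+1)(\chi(\lambda),e),\qquad\gamma=(\eta+1)(\psi,e).$$
Let $\Pi$ be the projection onto $\psi^\perp$, or the identity if there is no edge state. It follows that
$$\chi^\circ=\Pi e+(\lambda+1)(B_+-\lambda)^{-1}\Pi e,\qquad r=m(-1)-\frac{\gamma^2}{\eta+1}+(\lambda+1)(\chi^\circ,e).$$
On the range of $\Pi$, the operator $B_+$ has no spectrum in $G$. This proves analyticity and all the upper bounds. The lower bound on $\gamma$ is (4) with $Z=\psi$ and $\lambda=\eta$. ∎

## 4. Proof of Theorem 1

Fix a compact interval $K'\subset G$ that contains all $\nu_k\in G$ and the $3\vartheta$-neighbourhood of $K$, for some $\vartheta>0$. We use the lemmas on $K'$. Dirichlet conditions at $d_\pm$ change the resolvent of $A_\varepsilon$ by rank two, so its spectrum in $G$ is discrete.

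**Step 1: exact reduction.** For $\lambda\in K'$, we match solutions through their values $w_\pm=u(d_\pm)$ and fluxes $f_\pm=\pm(au')(d_\pm)$. Put
$$\Phi=(\varphi_k(d_i))_{i=\pm,\,k\in\mathcal N},\qquad \Gamma=(\gamma_j\delta_{ij})_{i=\pm,\,j\in J},\qquad R=\operatorname{diag}(r_-,r_+).$$

Testing against the functions $\varphi_l$ shows that the solutions on $D$ with flux $f$ are exactly
$$u=\sum_{k\in\mathcal N}\xi_k\varphi_k+\sum_{l\notin\mathcal N}\frac{\sum_jf_j\varphi_l(d_j)}{\nu_l-\lambda}\varphi_l,\qquad(\nu_k-\lambda)\xi_k=(\Phi^Tf)_k.\tag{5}$$
Point evaluation is bounded on $H^1(D)$, so $\sum_l\varphi_l(d_j)^2/(\nu_l+1)<\infty$. Hence the second sum in (5) has $H^1$ norm at most $C|f|$, and $g$ is analytic near $\overline G$.

By Lemma 2, the $H^1$ solutions on side $j$ with boundary value $w_j$ are exactly
$$u(\varepsilon y)=\varepsilon^{-1/2}\zeta_j\psi_j(y)+w_j\chi_j^\circ(y),\qquad(\eta_j-\lambda)\zeta_j=\sqrt\varepsilon\,\gamma_jw_j.\tag{6}$$
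This includes $\lambda=\eta_j$, where the constraint forces $w_j=0$.

The matching conditions are $w=\Phi\xi+gf$ and $f=\sqrt\varepsilon\,\Gamma\zeta+\varepsilon Rw$. For small $\varepsilon$ they are equivalent to
$$w=(1-\varepsilon gR)^{-1}(\Phi\xi+\sqrt\varepsilon\,g\Gamma\zeta),\qquad f=(1-\varepsilon Rg)^{-1}(\varepsilon R\Phi\xi+\sqrt\varepsilon\,\Gamma\zeta).\tag{7}$$
Put $H_0=\operatorname{diag}(\nu_k,\eta_j)$. The constraints in (5) and (6) become $\mathcal H(\lambda)z=\lambda z$, where
$$\mathcal H(\lambda)=H_0-\begin{pmatrix}\varepsilon\Phi^T(1-\varepsilon Rg)^{-1}R\Phi&\sqrt\varepsilon\,\Phi^T(1-\varepsilon Rg)^{-1}\Gamma\\ \sqrt\varepsilon\,\Gamma^T(1-\varepsilon gR)^{-1}\Phi&\varepsilon\Gamma^T(1-\varepsilon gR)^{-1}g\Gamma\end{pmatrix}.$$
This matrix is symmetric, and $\|\partial_\lambda\mathcal H\|\le C\varepsilon$. The map $z\mapsto u$ is an isomorphism from $\ker(\mathcal H(\lambda)-\lambda)$ onto $\ker(A_\varepsilon-\lambda)$. It satisfies
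$$\|u-\Psi z\|\le C(|f|+\sqrt\varepsilon|w|)\le C\sqrt\varepsilon|z|.\tag{8}$$

**Step 2: removing the dependence on $\lambda$.** We claim that for each $\lambda\in K'$ there are a matrix $\mathsf S$ and a symmetric matrix $\mathsf Z$ with
$$\lambda-\mathcal H(\lambda)=\mathsf S^T(\lambda-H-\mathsf Z)\mathsf S,\qquad\|\mathsf S-1\|\le C\varepsilon,\qquad\|\mathsf Z\|\le C\omega.\tag{9}$$

Write $L=\lambda-H_0=\operatorname{diag}(L_p)$. If a symmetric matrix $Y$ satisfies $|Y_{pq}|\le\theta(|L_p|+|L_q|)$, then
$$Y=X^TL+LX,\qquad X_{pq}=\frac{Y_{pq}\operatorname{sgn}L_p}{|L_p|+|L_q|},\qquad|X_{pq}|\le\theta,\tag{10}$$
with the convention $0/0=0$.

With respect to the splitting into $\mathcal N$ and $J$, we have $\lambda-H=L+\sqrt\varepsilon\,V+O(\varepsilon)$, where $V$ is bounded and block off-diagonal. Comparing $H$ with $\mathcal H$ gives
$$H-\mathcal H(\lambda)=Y_1+Y_2+O(\varepsilon^2).$$
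Here $Y_2=O(\varepsilon^{3/2})$ is block off-diagonal, and $Y_1$ is block diagonal with
$$|(Y_1)_{pq}|\le C\varepsilon(|L_p|+|L_q|).$$
For two distinct Neumann indices, this bound holds because $|L_k|+|L_l|\ge|\nu_k-\nu_l|\ge c$. For the other entries it follows from the Lipschitz bounds on $r_j$ and $g$.

Apply (10) to $Y_1$, obtaining a block diagonal $X_1=O(\varepsilon)$. The matrix
$$Y_3=Y_2-\sqrt\varepsilon\,(X_1^TV+VX_1)$$
is block off-diagonal and is $O(\varepsilon^{3/2})$. There are two cases.

* If $\Delta\le\sqrt\varepsilon$, then $Y_3=O(\omega)$, and we set $X_3=0$.
* If $\Delta>\sqrt\varepsilon$, we apply (10) to $Y_3$, using $|L_k|+|L_j|\ge\Delta$. This gives $X_3$ with $\|X_3\|\le C\varepsilon^{3/2}/\Delta\le C\varepsilon$.

Put $\mathsf S=1+X_1+X_3$. In both cases, expanding the product gives
$$\mathsf S^T(\lambda-H)\mathsf S=\lambda-H+Y_1+Y_2+O(\omega+\sqrt\varepsilon\|X_3\|)=\lambda-\mathcal H(\lambda)+O(\omega).$$
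This proves (9).

**Step 3: eigenvalues.** Let $e_n(\lambda)$ be the $n$-th eigenvalue of $\mathcal H(\lambda)$. It is $C\varepsilon$-Lipschitz, so $\lambda-e_n(\lambda)$ is strictly increasing on $K'$. By (9) and Sylvester's law of inertia, this function is negative for $\lambda<\mu_n-C\omega$ and positive for $\lambda>\mu_n+C\omega$.

So whenever $\operatorname{dist}(\mu_n,K)\le2\vartheta$, it has exactly one zero $\lambda_n\in K'$, and $|\lambda_n-\mu_n|\le C\omega$. By Step 1 these zeros are eigenvalues of $A_\varepsilon$. They are distinct because those eigenvalues are simple.

Put $\mathcal I=\{n:\operatorname{dist}(\mu_n,K)\le\vartheta\}$. Every eigenvalue in $K$ is a zero of some $\lambda-e_n(\lambda)$, and the sign information then forces $n\in\mathcal I$.

**Step 4: spacing and eigenfunctions.** For $v\in\operatorname{dom}A_\varepsilon$, put $\mathbf c(v)=(v,av')(d_+)\in\mathbb R^2$. Gronwall's inequality on $D$, followed by (4) on both half-lines, gives
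$$\|v\|\le C\varepsilon^{-1/2}\big(|\mathbf c(v)|+\|(A_\varepsilon-\lambda)v\|\big),\qquad\lambda\in K'.\tag{11}$$
Let $u,v$ be normalised eigenfunctions with eigenvalues $\lambda\ne\lambda'$ in $K'$, labelled so that $|\mathbf c(u)|\le|\mathbf c(v)|$. By (11), $|\mathbf c(v)|\ge c\sqrt\varepsilon$. Green's formula on $(d_+,\infty)$ gives $|\det(\mathbf c(u),\mathbf c(v))|\le|\lambda-\lambda'|$.

Projecting $\mathbf c(u)$ onto $\mathbf c(v)$, we find $|\theta|\le1$ with $|\mathbf c(u-\theta v)|\le C\varepsilon^{-1/2}|\lambda-\lambda'|$. Orthogonality and (11) now give
$$1\le\|u-\theta v\|\le C\varepsilon^{-1}|\lambda-\lambda'|.$$
This is the spacing bound. By Step 3 and $\omega\le\varepsilon^{3/2}$, each $\mu_n$ with $n\in\mathcal I$ is then at distance at least $c\varepsilon$ from every $\mu_m$ with $m\neq n$.

A unit vector $z\in\ker(\mathcal H(\lambda_n)-\lambda_n)$ satisfies $|(H-\mu_n)\mathsf Sz|\le C\omega$, by (9). Hence, after a choice of sign, $|z-z_n|\le C(\varepsilon+\omega/\varepsilon)\le C\sqrt\varepsilon$. Together with (8), this proves (a).

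**Step 5: part (b).** Replace $G$ by a small fixed interval around $\nu_k$ that contains no $\eta_j$ and no other Neumann eigenvalue. Then $H$ is a scalar, $r_j=m_j$ and $\Delta=1$. Part (a) gives uniqueness and the eigenvalue formula.

By (7), $f=O(\varepsilon)$ and $w_j=\xi_k\varphi_k(d_j)+O(\varepsilon)$. By (6), the exterior mass is $\varepsilon\sum_jw_j^2\|\chi_j(\lambda)\|^2$. Normalisation therefore gives $\xi_k=1+O(\varepsilon)$, after a choice of sign, and (5) gives the $H^1$ bound. The mass formula follows from Lemma 2 and Green's identity $m_j'=\|\chi_j\|^2$.

**Step 6: part (c).** Take $j=+$, $U(y)=u(\varepsilon y)$ and $\Omega(y)=\int_y^\infty\rho U^2$, so that $N(\varepsilon y)^2=\varepsilon\Omega(y)$. By (4) and (3),
$$\Omega(y)\le C(|U(y)|+|P_U(y)|)^2\le C'\big(\Omega(y)-\Omega(y+3M)\big)\le C'\Omega(y).$$
This proves the pointwise comparison. It also gives $\Omega(y+3M)\le(1-1/C')\Omega(y)$, and iteration gives the upper bound. The lower bound follows from the pointwise comparison and Gronwall's inequality for (1). ∎

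## 5. Proof of Theorem 2

In a gap, let $(U_\pm,P_\pm)$ be the Floquet solutions of (1) that decay at $\pm\infty$. Define their Prüfer angles $\theta_\pm$ by $(U,P)\parallel(\sin\theta,\cos\theta)$. Then
$$\theta'=b\cos^2\theta+\lambda\rho\sin^2\theta.$$

**(a)** At $\lambda=\lambda(\varepsilon)$, choose $\theta_\pm$ continuously in $(y,\varepsilon)$. The difference $\theta_+-\theta_-$ never belongs to $\pi\mathbb Z$, so it stays in a fixed interval of length $\pi$.

The Floquet multipliers are real, so both angles increase by $n\pi$ over each period, for the same integer $n\ge1$. By continuity, $n$ does not depend on $\varepsilon$. Monotonicity in $y$ gives
$$\theta_+(t_+)-\theta_-(t_-)=n\pi|D|/\varepsilon+O(1).$$

Continue the left solution across $D$, and follow the angle of $(u,au'/\varepsilon)$. This angle increases, and lies in $\pi\mathbb Z$ exactly at the zeros of $u$. By Sturm's comparison theorem, the number of those zeros in $D$ is bounded independently of $\varepsilon$. So the angle increases by $O(1)$ across $D$.

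The mismatch between the right and left angles at $d_+$ is therefore continuous in $\varepsilon$ and equals $n\pi|D|/\varepsilon+O(1)$. It belongs to $\pi\mathbb Z$ along a sequence $\varepsilon\to0$. For those $\varepsilon$, the two decaying solutions match.

**(b)** The set on the left contains $\Sigma$, by the facts recalled in Section 1. It contains every $\nu_k\notin\Sigma$, by Theorem 1(a) and $\|H-H_0\|\le C\sqrt\varepsilon$.

Now let $\lambda_*\notin\sigma(A_N)$ lie in a gap, and take $U_\pm$ at $(\lambda_*,0)$. Each has finitely many zeros in $[0,h]$ and is constant on $[h,1]$. They have no common zero, so at most one of them vanishes on $[h,1]$. Hence, for small $\vartheta>0$, the sets
$$Z_\pm=\{t\in[0,1):|\sin\theta_\pm(t)|<\vartheta\}$$
satisfy $|Z_-|+|Z_+|<1$.

Since $d_j\ne0$, the values of $1/\varepsilon$ for which $d_j/\varepsilon\in Z_j$ modulo 1 have density $|Z_j|$. So some sequence $\varepsilon\to0$ avoids both sets. By continuity in $(\lambda,\delta)$, along this sequence $U_j(t_j)\ne0$ for all $\lambda$ in a fixed neighbourhood $G$ of $\lambda_*$. For small $G$ we then have $\mathcal N=J=\emptyset$, and Theorem 1(a) excludes spectrum near $\lambda_*$.

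**(c)** The upper bound again follows from $\|H-H_0\|\le C\sqrt\varepsilon$.

Let $K$ be a neighbourhood of $\nu=\nu_k$. We show that, for a small fixed $\vartheta>0$, the matrix $H$ has at most one eigenvalue within $2\vartheta\sqrt\varepsilon$ of $\nu$. Otherwise $|(H-\nu)z|\le2\vartheta\sqrt\varepsilon|z|$ on a two-dimensional space. For unit vectors in that space, the components $\xi_l$ with $l\ne k$ and $\zeta_j$ with $\eta_j\notin K$ are $O(\sqrt\varepsilon)$.

If no $\eta_j$ lies in $K$, a unit vector with $\xi_k=0$ gives a contradiction. If $\eta_j\in K$, choose a unit vector with $\zeta_j=0$. Since $\gamma_j\ge c$ and $\varphi_k(d_j)\ne0$, row $j$ gives $|\xi_k|\le C(\vartheta+\sqrt\varepsilon)$. If the other side $i$ has $\eta_i\in K$, row $k$ gives the same bound for $|\zeta_i|$. Thus $1\le C(\vartheta+\sqrt\varepsilon)$, which is false for small $\vartheta$ and $\varepsilon$.

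By Theorem 1(a), $A_\varepsilon$ has at most one eigenvalue in $[\nu-\vartheta\sqrt\varepsilon,\nu+\vartheta\sqrt\varepsilon]$. By part (a), the right endpoint is an eigenvalue along a sequence $\varepsilon\to0$. Along that sequence,
$$\operatorname{dist}(\nu,\sigma(A_\varepsilon))=\vartheta\sqrt\varepsilon.$$

Finally, let $u$ be a normalised eigenfunction along this sequence, with eigenvalue $\lambda\in K$. Equations (5) and (7) give
$$\vartheta\sqrt\varepsilon\,|\xi_k|\le|\nu-\lambda||\xi_k|\le C(\sqrt\varepsilon|\zeta|+\varepsilon).$$
By (8), both $|\xi_k-1|$ and $|\zeta|$ are at most $\|u-\varphi_k\|+C\sqrt\varepsilon$. Hence $\|u-\varphi_k\|\ge c$. ∎

## 6. Proof of Theorem 3

**Floquet solutions near an edge.** Let $T$ be the monodromy matrix multiplied by the sign of $\mathcal D(E,0)$. Write it in a basis of solutions $U_1,U_2$ with fixed initial data and Wronskian one, where $U_1=W$ at $(E,0)$. At that point, variation of constants gives
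$$T=\begin{pmatrix}1&c_0\\0&1\end{pmatrix},\qquad T^{-1}\partial_\lambda T=\begin{pmatrix}q_{12}&q_{22}\\-q_{11}&-q_{12}\end{pmatrix},\qquad q_{ij}=\int_0^1\rho U_iU_j.$$
The Gram matrix $q$ is positive definite. If $c_0=0$, then
$$\operatorname{tr}T=2-\det(T-1)=2-(\lambda-E)^2\det q+O(|\lambda-E|^3),$$
so $E$ could not border a gap. Hence $c_0\ne0$, and $\partial_\lambda\operatorname{tr}T=-c_0q_{11}\ne0$.

By the implicit function theorem, $\operatorname{tr}T=2\cosh\kappa$ has a solution $\lambda=\Lambda(\kappa,\delta)$ that is analytic near $(0,0)$ and even in $\kappa$. This proves (2).

The eigenvector $(1,(e^{-\kappa}-T_{11})/T_{12})$ defines $(U_+,P_+)$ analytically in $(\kappa,\delta)$. Replacing $\kappa$ by $-\kappa$ defines $(U_-,P_-)$. Both equal $(W,Q)$ at $(0,0)$.

The function $X=U_+\partial_\kappa P_+-P_+\partial_\kappa U_+$ satisfies $X'=-(\partial_\kappa\Lambda)\rho U_+^2$ and $X(t+1)=e^{-2\kappa}X(t)$. Therefore
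$$(1-e^{-2\kappa})X(t)=\partial_\kappa\Lambda\int_t^{t+1}\rho U_+^2.\tag{12}$$
Letting $\kappa\to0$ at $\delta=0$ gives $X=s\tau$. Consequently, when $W(t)=0$,
$$U_\pm(t)=-\frac{s\tau\kappa}{\pm Q(t)}+O(|\kappa|^2+\delta),\tag{13}$$
uniformly for bounded $t$. The same calculation as (12), with $\partial_\lambda$ in place of $\partial_\kappa$, shows that the zeros of $\lambda\mapsto U_\pm(t)$ inside the gap are simple.

**The characteristic function.** Reduce $t_\pm$ modulo 1, and abbreviate $U_j=U_j(t_j)$ and $\pi_\pm=\pm P_\pm(t_\pm)$. Let $\mathsf T(\lambda)$ be the transfer matrix of $(u,a_Du')$ across $D$. A point of the gap is an eigenvalue exactly when $\mathsf T(U_-,-\varepsilon\pi_-)^T$ is parallel to $(U_+,\varepsilon\pi_+)^T$. This is the equation $F=0$, where
$$F=\mathsf T_{21}U_-U_+-\varepsilon(\mathsf T_{22}\pi_-U_++\mathsf T_{11}\pi_+U_-)+\varepsilon^2\mathsf T_{12}\pi_-\pi_+ .$$
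Solving for the boundary values in terms of the fluxes gives $\mathcal G=\mathsf T_{21}^{-1}\begin{pmatrix}\mathsf T_{22}&1\\1&\mathsf T_{11}\end{pmatrix}$. So $\mathsf T_{21}$ has simple zeros exactly at the Neumann eigenvalues, and
$$F=\mathsf T_{21}\det\big(\operatorname{diag}(U_j)-\varepsilon\,\mathcal G\operatorname{diag}(\pi_j)\big).\tag{14}$$

Use $\lambda$ as a local complex parameter inside the gap, and $\kappa$ at its ends. If $\varepsilon\to0$ and $t_j\to t_j^*$, then $F$ converges locally uniformly to $F_0=\mathsf T_{21}U_-(t_-^*)U_+(t_+^*)$, evaluated at $\delta=0$.

**(a)** The lower bound follows from Theorem 1(a). For the upper bound, it suffices by compactness to consider sequences with convergent phases.

At $\delta=0$, the Floquet angles gain $n\pi$ per period, where $n$ is constant on $[\alpha,\beta]$ by continuity. If $U_j(t_j^*)=0$, the angle starting from $0$ at $t_j^*$ therefore equals $n\pi$ at $t_j^*+1$. That terminal angle is strictly increasing in $\lambda$.

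So each factor $U_j(t_j^*)$ vanishes at most once on the closed gap. Its zero is simple in the local parameter, by (12) and (13). Thus $F_0$ has at most $n_0+2$ zeros there, counted with multiplicity. Hurwitz's theorem gives the upper bound.

**(b)** At $\kappa=0$, the function $F_0$ vanishes to order $|J_0|$ if $E\notin\sigma(A_N)$, and to order $|J_0|+2$ otherwise. By Hurwitz's theorem, $F$ has exactly that many zeros near $0$. This proves case 1.

In the other cases we locate all these zeros by rescaling and applying Hurwitz's theorem again. Since $F$ is real for real $\kappa$, a simple real root of a rescaled limit comes from a real zero. The eigenvalues are exactly the zeros with $\kappa>0$.

*Case 2.* Put $\kappa=\varepsilon k$. By (13) and (14), $\varepsilon^{-|J_0|}F$ tends to a nonzero multiple of $\det(k-\mathsf K)$. The eigenvalues of $\mathsf K$ are real and nonzero. They are simple because $\mathcal G_{-+}(E)\ne0$. This proves case 2.

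If $E\in\sigma(A_N)$, divide $F$ by the nonvanishing analytic function $\mathsf T_{21}/(\lambda-E)$. The result is
$$\widetilde F=(\lambda-E)U_-U_++\varepsilon\big(n_-(\lambda)\pi_-U_++n_+(\lambda)\pi_+U_-\big)+\varepsilon^2n_*(\lambda)\pi_-\pi_+,$$
where $n_\pm,n_*$ are analytic and $n_j(E)=\varphi(d_j)^2$.

*Case 3.* Put $\kappa=\varepsilon^{1/2}k$. By (2),
$$\varepsilon^{-1}\widetilde F\to s\tau W_-W_+(k^2-k_0).$$
This accounts for both zeros.

*Case 4.* Put $\kappa=\varepsilon^{1/3}k$. By (2) and (13), $\varepsilon^{-(2+|J_0|)/3}\widetilde F$ tends to a nonzero multiple of
$$k^{|J_0|-1}\Big(\tau^2k^3-\sum_{j\in J_0}\varphi(d_j)^2p_j^2\Big).$$
The cubic has one positive root and two non-real roots. If $|J_0|=2$, there is a fourth zero. With $\kappa=\varepsilon k$, the function $\varepsilon^{-2}\widetilde F$ tends to an affine function of $k$ with slope
$$-\frac{s\tau}{p_-p_+}\sum_j\varphi(d_j)^2p_j^2\ne0.$$
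So the fourth zero is $O(\varepsilon)$. ∎

## 7. Proof of Theorem 4

**A weight that is constant on the stiff sets.** Let $d(y)=\operatorname{dist}(y,D/\varepsilon)$. On $S_i$, put $w=\min_{S_i}d$. Then $d-M\le w\le d$ on $S$, and the separation assumption makes $w$ Lipschitz on $S$ with constant $1+M^2$.

Extend $w$ to $\mathbb R^n$ with the same Lipschitz constant, and truncate it between $d-M$ and $d$. Since $\nabla w=0$ almost everywhere on $S$, we obtain
$$d-M\le w\le d,\qquad\mathbf a\nabla w\cdot\nabla w\le C.\tag{15}$$

**(a)** Let $\mathfrak q$ be the form of $B$, and put $\|V\|_{\mathfrak q}^2=\mathfrak q(V,V)+\|V\|^2$. For $\lambda\in K$, the spectral theorem gives
$$\|V\|_{\mathfrak q}\le C\sup_{\|Z\|_{\mathfrak q}=1}|\mathfrak q(V,Z)-\lambda(V,Z)|.\tag{16}$$
Normalise $u$. Put $U(y)=\varepsilon^{n/2}u(\varepsilon y)$ and $\mathfrak e=\mathbf a\nabla U\cdot\nabla U+\rho U^2$. The integral of $\mathfrak e$ outside $D/\varepsilon$ is at most $1+\lambda$.

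For $R>2$ and $c_1>0$, let $\theta=f(w)$, where
$$f(t)=\begin{cases}0,&t\le1,\\ t-1,&1\le t\le2,\\ e^{c_1(\min(t,R)-2)},&t\ge2.\end{cases}$$
By (15), $\theta$ vanishes near $D/\varepsilon$, and $\mathbf a\nabla\theta\cdot\nabla\theta\le C(1_{\{w\ge1\}}+c_1^2\theta^2)$. Testing the equation for $U$ with $\theta Z$ gives
$$\mathfrak q(\theta U,Z)-\lambda(\theta U,Z)=\int\mathbf a\nabla\theta\cdot(U\nabla Z-Z\nabla U).$$
By (16) and the Cauchy–Schwarz inequality, $\|\theta U\|_{\mathfrak q}^2\le C\int(\mathbf a\nabla\theta\cdot\nabla\theta)\,\mathfrak e$. Since $\theta\nabla U=\nabla(\theta U)-U\nabla\theta$, it follows that
$$\int\theta^2\mathfrak e\le C\int(\mathbf a\nabla\theta\cdot\nabla\theta)\,\mathfrak e\le C+Cc_1^2\int\theta^2\mathfrak e.$$
Choose $c_1$ small enough to absorb the last term, and let $R\to\infty$. Together with (15), this proves (a).

**(b)** A compactly supported change of the coefficients preserves the essential spectrum, a standard consequence of Rellich's theorem (cf. [12]). So the spectrum of $A_\varepsilon$ in $G$ is discrete.

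Extend the $m$ eigenfunctions to bounded Lipschitz functions on $\mathbb R^n$. For $\varphi$ in their span, put
$$v(x)=\varphi(x)\min\{1,(1-w(x/\varepsilon))_+\}.$$
Then $v=\varphi$ on $D$. Outside $D$, the function $v$ is supported in a layer of measure $O(\varepsilon)$. By (15) and $\varepsilon^2\mathbf a\le M$, its energy density and $v^2$ are at most $C\|\varphi\|_D^2$ there.

Let $\mathfrak q_\varepsilon$ be the form of $A_\varepsilon$. The contribution of $D$ to $\mathfrak q_\varepsilon(v,z)-\nu(v,z)$ vanishes for every $z\in H^1(\mathbb R^n)$. The Cauchy–Schwarz inequality on the layer therefore gives
$$\|(A_\varepsilon-\nu)(A_\varepsilon+1)^{-1/2}v\|\le C\sqrt\varepsilon\,\|v\|$$
on an $m$-dimensional space.

Choose $C'$ so that $|t-\nu|(t+1)^{-1/2}>C\sqrt\varepsilon$ whenever $t\ge0$ and $|t-\nu|>C'\sqrt\varepsilon$. If the spectral subspace for $[\nu-C'\sqrt\varepsilon,\nu+C'\sqrt\varepsilon]$ had dimension less than $m$, some nonzero $v$ would be orthogonal to it. This contradicts the last inequality. ∎
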